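\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\st}{\;|\;}
\newcommand{\op}{\oplus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\db}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\GDiff}{\mathrm{GDiff}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
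\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Non-singular closed $1$-forms\\ and the space of $G_2^2$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the $G_2^2$-structures in a given cohomology class of a closed oriented $3$-manifold form a contractible space and a single orbit of generalized diffeomorphisms, and we find the homotopy type of the space of all $G_2^2$-structures. The main step is a parametric version of the Laudenbach--Blank theorem: the non-singular closed $1$-forms in any real cohomology class form an empty or contractible space.
\end{abstract}

\section{Introduction}

In generalized geometry \cite{Hit03}, differential forms play the role of spinors, and a geometric structure can be specified by a closed form of a prescribed algebraic type. In the $B_n$ version of the theory \cite{Bar12,Rub13,Rub14}, based on the bundle $T\op T^*\op 1$, a generic spinor on a $3$-manifold has as stabilizer the split real form $G_2^2$. A closed form that is generic at every point is called a $G_2^2$-structure.

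These structures were introduced by Rubio in \cite{Rub13}. For a closed $3$-manifold $M$ he determined the cone of cohomology classes that they represent. His deformation theorem states that a sufficiently small perturbation of a $G_2^2$-structure within its class is equivalent to it under the group $\GDiff_0(M)$ of exact generalized diffeomorphisms. Here we remove the smallness hypothesis and obtain the corresponding statement for families with any number of parameters.

The difficulty lies in the degree $1$ part of the structure, which is a non-singular closed $1$-form when the degree $0$ part vanishes. Let $\cN_u$ be the space of such forms in a class $u\in H^1(M,\R)$. Laudenbach and Blank \cite{LB79} proved that $\cN_u$ is connected. Hajduk and Walczak \cite{HW} used this to study circle-invariant symplectic forms, and asked whether the higher homotopy groups of $\cN_u$ vanish. They showed that this is so for rational classes on $T^3$. They also proposed a counterexample on nilmanifolds, which is not correct (Remark \ref{rem:HW}). When $u$ is rational, the forms in $\cN_u$ define fibrations, and the question reduces to classical results on diffeomorphism groups. When $u$ is irrational the leaves are dense, and we know of no earlier result beyond connectedness. Approximating $u$ by rational classes does not suffice, as a null-homotopy found in a nearby class need not survive the perturbation back to $u$.

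Section \ref{sec:Bn} recalls what we need from $B_n$-geometry. In Section \ref{sec:forms} we prove that $\cN_u$ is empty or contractible for every $M$ and every $u$ (Theorem \ref{theo:forms}). To do so we contract a group of leafwise diffeomorphisms. For hyperbolic leaves we use a foliated version of the isotopy of Earle and McMullen \cite{EM88}, and for flat leaves we use homogenization of the Beltrami equation.

In Section \ref{sec:G22} we show that the $G_2^2$-structures in any class of the cone form a contractible space on which $\GDiff_0(M)$ acts transitively (Theorem \ref{theo:main}). The cone is therefore the moduli space. Finally, the space of all positively oriented $G_2^2$-structures is homotopy equivalent to the suspension of the set of classes $u$ with $\cN_u\neq\emptyset$. It is thus, up to homotopy, a pair of points, a sphere or a wedge of circles (Theorem \ref{theo:cone}).

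\section{$B_n$-generalized geometry on a $3$-manifold}
\label{sec:Bn}

Throughout, $M$ is a closed, connected, oriented $3$-manifold. Spaces of smooth forms and maps carry the $\cC^\infty$ topology. Open subsets of Fr\'echet spaces have the homotopy type of CW complexes \cite{Pal66}, so a weak equivalence between two of them is a homotopy equivalence.

\subsection{Spinors and $G_2^2$-structures}

We follow the conventions of \cite{Rub13}. Write $\rho=\rho_0+\rho_1+\rho_2+\rho_3$ for a form of mixed degree, and set $\tau\rho=\rho_0-\rho_1+\rho_2-\rho_3$. The Clifford action of a section of $T\op T^*\op 1$ and the pairing of spinors are
\begin{align*}
(X+\xi+\lambda)\cdot\rho&=i_X\rho+\xi\wedge\rho+\lambda\tau\rho,\\
\la\rho,\phi\ra&=\rho_0\phi_3+\phi_0\rho_3-\rho_1\wedge\phi_2-\phi_1\wedge\rho_2 .
\end{align*}

\begin{definition}[\cite{Rub13}]
A $G_2^2$-structure is a closed form $\rho\in\Omega^\bullet(M)$ such that $\la\rho,\rho\ra$ vanishes nowhere. It is positive if $\la\rho,\rho\ra>0$.
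\end{definition}

The function $\rho_0$ is constant, and the sign of $\la\rho,\rho\ra$ depends only on $[\rho]$. Changing the orientation of $M$ exchanges the two signs, so we only consider positive structures. They form an open subset $\cS$ of the space of closed forms. For $a\in H^\bullet(M,\R)$ we put $\cS_a=\{\rho\in\cS\st[\rho]=a\}$.

At a point where $\la\rho,\rho\ra\neq0$, the map $v\mapsto v\cdot\rho$ is an isomorphism
\begin{equation}\label{eq:clifford}
T\op T^*\op 1\longrightarrow\{\phi\st\la\rho,\phi\ra=0\};
\end{equation}
see \cite[Section 3.2]{Rub13}.

\subsection{Generalized diffeomorphisms}

A closed $2$-form $B$ and a closed $1$-form $A$ act on spinors by
$$(B,A)\rho=e^{-B}\wedge(\rho-A\wedge\tau\rho).$$
The group $\GDiff(M)$ consists of the elements $f\ltimes(B,A)$ with $f\in\Diff(M)$, acting by $\rho\mapsto(f^{-1})^*(B,A)\rho$. The subgroup $\GDiff^+(M)$, where $f$ preserves the orientation, acts on $\cS$. The subgroup $\GDiff_0(M)$, where $f$ is isotopic to the identity and $B$, $A$ are exact, acts on each $\cS_a$. The following integration lemma is implicit in \cite{Rub13}.

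\begin{lemma}\label{lemma:integrate}
Let $\rho^t$, $t\in[0,1]$, be a smooth path of closed forms such that $\dot\rho^t+d(v_t\cdot\rho^t)=0$ for a smooth path of sections $v_t=X_t+\xi_t+\lambda_t$. Then there is a smooth path $F_t$ in $\GDiff_0(M)$ with $F_0=\id$ and $F_t\rho^0=\rho^t$.
\end{lemma}

\begin{proof}
Let $f_t$ be the flow of $X_t$, and put $a_t=f_t^*d\lambda_t$ and $b_t=f_t^*d\xi_t$. As $\rho^t$ is closed,
$$d(v_t\cdot\rho^t)=\cL_{X_t}\rho^t+d\xi_t\wedge\rho^t+d\lambda_t\wedge\tau\rho^t.$$
Hence $\sigma^t=f_t^*\rho^t$ solves the pointwise linear equation $\dot\sigma^t=-b_t\wedge\sigma^t-a_t\wedge\tau\sigma^t$. The forms $A_t=\int_0^ta_s\,ds$ and $B_t=\int_0^t(b_s+a_s\wedge A_s)\,ds$ are exact. Differentiation shows that $(B_t,A_t)\rho^0$ solves the same equation, with the same initial value. So we may take $F_t=f_t\ltimes(B_t,A_t)$.
\end{proof}

\section{Non-singular closed $1$-forms on $3$-manifolds}
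\label{sec:forms}

Let $C_1\subset H^1(M,\R)$ be the set of classes $u$ for which the space $\cN_u$ of nowhere vanishing closed representatives is non-empty. Fix $u\in C_1$ and $\alpha\in\cN_u$. By \cite{Tis70}, $M$ fibres over the circle with a closed, connected, orientable fibre $\Sigma$. We use the following two theorems.
\begin{itemize}
\item[(LB)] The group $\Diff_0(M)$ acts transitively on $\cN_u$ \cite{LB79}.
\item[(HI)] If $M$ is Haken, the inclusion of $\Diff(M)$ in the space of self-homotopy equivalences of $M$ is a weak equivalence. This is due to Waldhausen \cite{Wal68} for $\pi_0$, and to Hatcher \cite{Hat76,Hat83} and Ivanov \cite{Iva76} in general.
\end{itemize}

The action in (LB) has local sections, by the argument of Moser \cite{Mos65}. Indeed, choose a vector field $X$ with $\alpha(X)=1$. Write a nearby form as $\alpha'=\alpha+d\phi$, with $\phi$ vanishing at a base point, and put $\alpha_s=\alpha+s\,d\phi$. The flow $f_s$ of $-\phi X/\alpha_s(X)$ depends continuously on $\alpha'$ and satisfies $f_s^*\alpha_s=\alpha$. Hence the orbit map onto $\cN_u$ is a fibre bundle, as also noted in \cite{HW}.

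\subsection{Leafwise diffeomorphisms}

Until Section \ref{subsec:contractible} we assume that $\Sigma$ is not a sphere. Then $M$ is Haken and its universal cover $\tM$ is contractible. Let $\Gamma$ be the deck group, and let $h:\tM\to\R$ be a primitive of the lift of $\alpha$, so that $h(\gamma x)=h(x)+u(\gamma)$. The flow $\psi_t$ of the lift of $X$ commutes with $\Gamma$ and satisfies $h\circ\psi_t=h+t$. It identifies all the level sets $L_t=h^{-1}(t)$ and gives $\tM\cong L_0\times\R$. Each $L_t$ is therefore a plane. The leaves of the oriented foliation $\cF=\ker\alpha$ of $M$ are the surfaces $L_t/K$, where $K=\ker u\subset\Gamma$.

Let $\cD$ be the group of diffeomorphisms of $\tM$ commuting with $\Gamma$, and let
$$\cD_h=\{F\in\cD\st h\circ F=h\}.$$

\begin{lemma}\label{lemma:reduction}
If $\cD_h$ is weakly contractible, then $\cN_u$ is contractible.
\end{lemma}

\begin{proof}
The continuous $\Gamma$-equivariant self-maps of $\tM$ are the sections of a bundle over $M$ with fibre $\tM$, so they form a weakly contractible space. This space covers the identity component of the space of self-maps of $M$, and $\cD$ is the restriction of this covering to the diffeomorphisms. By (HI), $\cD$ is weakly contractible.

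Isotopies of $M$ starting at the identity lift to $\cD$. So $\cD$ acts transitively on $\cN_u$, with local sections, and the orbit map $\cD\to\cN_u$ is a fibre bundle. Its fibre consists of those $F$ for which $h\circ F-h$ is constant. It is homeomorphic to $\R\times\cD_h$ through $(t,F)\mapsto\psi_t\circ F$. The homotopy exact sequence finishes the proof.
\end{proof}

The homotopies that we construct will only be continuous in the direction transverse to the leaves. Let $\cD^1_h$ be the set of continuous equivariant maps $F:\tM\to\tM$ that restrict to an orientation-preserving $\cC^1$ diffeomorphism of every $L_t$ and whose leafwise derivative is continuous on $\tM$. We give it the topology of locally uniform convergence of $F$ and its leafwise derivative.

The elements of $\cD$ cover maps homotopic to the identity, so they preserve the orientation, and $\cD_h\subset\cD_h^1$. For $F\in\cD_h^1$ and any metric on $T\cF$, the leafwise distance from $x$ to $F(x)$ is $\Gamma$-invariant and locally bounded, hence bounded.

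\begin{lemma}\label{lemma:smoothing}
Suppose that $T\cF$ has a smooth metric for which the leaves have non-positive curvature. If a continuous map $S^k\to\cD_h$ is null-homotopic in $\cD^1_h$, then it is null-homotopic in $\cD_h$.
\end{lemma}

\begin{proof}
Let $\cV^1$ be the Banach space of continuous sections of $T\cF$ with continuous leafwise derivative. The space $\cV^\infty$ of smooth sections is dense in $\cV^1$, as one sees by mollifying in foliation charts.

The planes $L_t$ are complete, so their exponential maps are diffeomorphisms. Each element of $\cD_h^1$ is then of the form $F_v(x)=\exp_x v(x)$ for a unique $v\in\cV^1$. Conversely, for any $v\in\cV^1$ the map $F_v$ moves points a bounded distance, so it is proper on each $L_t$. If its leafwise Jacobian is positive, it is a covering of $L_t$, hence a diffeomorphism of $L_t$. If $v$ is also smooth, $F_v$ is a diffeomorphism of $\tM$, because it preserves $h$. Thus $\cD^1_h$ is identified with an open set $U\subset\cV^1$, and $\cD_h$ with the open set $U\cap\cV^\infty$ of $\cV^\infty$.

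Let $\Phi:D^{k+1}\to U$ extend the given map. For some $\epsilon>0$, the $\epsilon$-neighbourhood of its image lies in $U$. Using a finite partition of unity $\{\chi_i\}$ on $D^{k+1}$, we find $v_i\in\cV^\infty$ such that $\Phi'=\sum\chi_iv_i$ is everywhere within $\epsilon$ of $\Phi$. Then $\Phi'$ is a continuous map $D^{k+1}\to\cD_h$, and the linear homotopy from $\Phi|_{S^k}$ to $\Phi'|_{S^k}$ takes place in $\cD_h$.
\end{proof}

\subsection{Hyperbolic leaves}

Let $\bD$ be the unit disc with its hyperbolic metric. We need two further results.
\begin{itemize}
\item[(C)] Consider a compact oriented surface lamination with a leafwise metric that is continuous together with all its leafwise derivatives. If every leaf is conformally covered by $\bD$, then the Poincar\'e metrics of the leaves are also continuous together with all their leafwise derivatives. This is Candel's theorem \cite{Can93}; see also \cite[Theorem 4.2]{AS19}.
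\item[(DE)] Each orientation-preserving homeomorphism $b$ of $\partial\bD$ has an extension $E(b)$ that is an orientation-preserving diffeomorphism of $\bD$, with $E(\id)=\id$ and $E(m\circ b\circ m')=m\circ E(b)\circ m'$ for all conformal automorphisms $m,m'$ of $\bD$. The map $E$ is continuous from the uniform topology to that of $\cC^\infty$ convergence on compact subsets of $\bD$ \cite[Theorem 1 and Proposition 2]{DE86}.
\end{itemize}

\begin{proposition}\label{prop:hyperbolic}
If $\Sigma$ has genus at least $2$, then $\cD_h$ is weakly contractible.
\end{proposition}

\begin{proof}
The group $K$ contains the commutator subgroup of $\pi_1\Sigma$, so it is not solvable. For any metric on $T\cF$, it acts faithfully on $L_t$ by conformal automorphisms. Since the automorphism group of $\C$ is solvable, $L_t$ is conformally a disc.

Fix a smooth metric $g$ on $T\cF$ and let $\hat g$ be the leafwise Poincar\'e metric in its conformal class. By (C) and mollification, $\hat g$ can be approximated in the leafwise $\cC^2$ sense by smooth metrics. These have negative curvature, so Lemma \ref{lemma:smoothing} applies. It remains to contract in $\cD_h^1$ a given continuous family $F_p\in\cD_h$, $p\in S^k$.

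For $q=(p,s)\in Q=S^k\times[0,1]$, consider the metric
$$g_q=(1-s)g+sF_p^*g$$
on $T\cF$. Apply (C) to the compact lamination $Q\times M$, whose leaves are those of $\cF$ in each slice $\{q\}\times M$. We get hyperbolic metrics $\hat g_q$ conformal to $g_q$ which, with their leafwise derivatives, are continuous on $Q\times M$. They satisfy
$$\hat g_{(p,0)}=\hat g,\qquad \hat g_{(p,1)}=F_p^*\hat g,\qquad c^{-2}\hat g\leq\hat g_q\leq c^2\hat g,$$
for a constant $c$ given by compactness.

Choose orientation-preserving isometries $\phi_{q,t}:\bD\to(L_t,\hat g_q)$ and $\phi_t:\bD\to(L_t,\hat g)$. The map $j_{q,t}=\phi_t^{-1}\circ\phi_{q,t}$ is $c$-bi-Lipschitz, hence $c^2$-quasiconformal, so it extends to a homeomorphism $b_{q,t}$ of $\partial\bD$. Define $\Phi_q:\tM\to\tM$ by
$$\Phi_q|_{L_t}=\phi_t\circ E(b_{q,t})\circ\phi_{q,t}^{-1}.$$
By (DE), this does not depend on the choice of the isometries. For $\gamma\in\Gamma$, the maps $\gamma\circ\phi_{q,t}$ and $\gamma\circ\phi_t$ are an admissible choice on $L_{t+u(\gamma)}$, and give the same $b_{q,t}$. Hence $\Phi_q$ commutes with $\Gamma$.

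To check continuity, fix $x_0\in L_0$ and a non-zero vector $e_0\in T_{x_0}L_0$. Normalize both isometries so that they send $0$ to $\psi_t(x_0)$, and the positive real direction to that of $d\psi_t(e_0)$. They can be written in terms of exponential maps. So, once $L_t$ is identified with $L_0$ by $\psi_t$, they and their inverses depend continuously on $(q,t)$ in the $\cC^1_{loc}$ topology. The maps $j_{q,t}$ now fix $0$, and by Mori's theorem \cite[Chapter III]{Ahl66} they are equicontinuous on the closed disc. Hence $b_{q,t}$ depends continuously on $(q,t)$ in the uniform topology. By (DE), $q\mapsto\Phi_q$ is a continuous map $Q\to\cD^1_h$.

For $s=0$ we have $j_{q,t}=\id$, so $\Phi_q=\id$. For $s=1$, the map $m=\phi_t^{-1}\circ F_p\circ\phi_{q,t}$ is a conformal automorphism of $\bD$. It is at bounded hyperbolic distance from $j_{q,t}$, since $F_p$ moves points a bounded distance. The two maps therefore have the same boundary values, so $E(b_{q,t})=m$ and $\Phi_q=F_p$.
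\end{proof}

\begin{remark}
On a single hyperbolic surface, the idea of deforming the conformal structure and correcting by the Douady--Earle extension is that of \cite{EM88}. Its conformal naturality is what allows us to use it on all the leaves at once.
\end{remark}

\subsection{Flat leaves}
\label{subsec:flat}

Suppose now that $\Sigma$ is a torus. The rational case is classical; compare \cite[Section 3]{HW} for $T^3$.

\begin{proposition}\label{prop:rational}
If $\Sigma$ is a torus and $u(\Gamma)$ is cyclic, then $\cD_h$ is weakly contractible.
\end{proposition}

\begin{proof}
The map $h$ induces a fibration $M\to\R/u(\Gamma)$. Its fibres $L_t/K$ are tori, as they are aspherical and $\Gamma$ is solvable. The group $\cD_h$ is the space of smooth sections of a bundle over this circle, whose fibre at $t$ is the group of diffeomorphisms of $L_t$ commuting with $K\cong\Z^2$. The inclusion of the translations in $\Diff_0(T^2)$ is a homotopy equivalence \cite{EE69}. So this fibre, which is the universal cover of $\Diff_0(T^2)$, is contractible, and the space of sections is weakly contractible.
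\end{proof}

For the rest of this subsection $u(\Gamma)$ is dense in $\R$. Then $b_1(M)\geq2$, so the monodromy $P\in\mathrm{SL}(2,\Z)$ of the torus bundle is unipotent. We may identify $\tM$ with the nilpotent Lie group $\R^2\rtimes\R$, where $t\in\R$ acts by $I+t(P-I)$, and $\Gamma$ with the lattice $\Z^2\rtimes\Z$ acting on the left. Every homomorphism $\Gamma\to\R$ extends to a homomorphism $\tM\to\R$. We take $h$ to be the extension of $u$, and $\alpha=dh$; Lemma \ref{lemma:reduction} leaves us free to make this choice.

The group $\ker h$ is nilpotent, simply connected and $2$-dimensional, so we can identify it with $\C$. Right multiplication gives an action of $\C$ on $\tM$ and on $M$, written $m\mapsto m+z$, whose orbits are the leaves. It provides a smooth flat leafwise metric, and commuting leafwise operators $\partial=\partial/\partial z$ and $\db=\partial/\partial\bar z$ on functions on $M$.

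This action has exactly one invariant probability measure on $M$. To see this, let $n_t$ be a one-parameter subgroup with $h(n_t)=t$, and use the coordinates $(t,z)\mapsto n_t+z$ on $\tM$. An invariant measure lifts to the product of a measure $\nu$ on $\R$ and Lebesgue measure on $\C$. An element $\gamma\in\Gamma$ acts by $(t,z)\mapsto(t+u(\gamma),z+\zeta_\gamma(t))$. So $\nu$ must be invariant under the dense group $u(\Gamma)$, that is, a multiple of Lebesgue measure. We integrate over $M$ with respect to the resulting smooth probability measure. For continuous $e:M\to\C$ and continuous, compactly supported $\theta\geq0$ on $\C$, it follows that
\begin{equation}\label{eq:ergodic}
\lim_{R\to\infty}\int_\C\theta(z)\,e(m+Rz)=\int_\C\theta\int_Me\qquad\text{uniformly in } m,
\end{equation}
because every weak limit of the measures defined by the left-hand side is invariant.

Fix a smooth radial function $\chi\geq0$ on $\C$, of integral $1$ and supported in the unit disc, and put $\chi_R(z)=R^{-2}\chi(z/R)$. For a function $e$ on $M$ and a kernel $k$ on $\C$, write $(e*k)(m)=\int_\C e(m-z)k(z)$.

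We recall some standard facts on the Beltrami equation \cite{AB60,AIM09}. If $|\mu|\leq\kappa<1$ on $\C$, there is a unique quasiconformal homeomorphism $w$ of $\C$ with $\db w=\mu\,\partial w$ that fixes $0$ and $1$. We call it the normalized solution. Every other quasiconformal solution is $aw+b$ with $a\neq 0$. For fixed $\kappa$, the normalized solutions form a compact family for locally uniform convergence. If $\mu$ is smooth, $w$ is a diffeomorphism. By compactness, uniqueness and interior Schauder estimates, it then depends continuously on $\mu$, for fixed $\kappa$, in the $\cC^\infty_{loc}$ topologies.

The next lemma is proved by the usual method of correctors in homogenization theory. See \cite{IM19} for a related statement about random coefficients.

\begin{lemma}\label{lemma:homogenization}
Let $\mu_n\to\mu$ be a uniformly convergent sequence of continuous functions on $M$ with $|\mu_n|\leq\kappa<1$. Let $m_n\in M$ and $R_n\to\infty$, and let $w_n$ be the normalized solution for the coefficient $z\mapsto\mu_n(m_n+R_nz)$. Then a subsequence of $w_n$ converges locally uniformly to an orientation-preserving $\R$-linear isomorphism of $\C$.
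\end{lemma}

\begin{proof}
We first show that $\db\,\cC^\infty(M,\C)$ is dense in the space of $L^2$ functions of mean zero. The kernel $k_R=\frac1{\pi z}-\chi_R*\frac1{\pi z}$ is integrable, and has compact support by the mean value property. It satisfies $\db k_R=\delta_0-\chi_R$. For smooth $e$ we get $\db(e*k_R)=e-e*\chi_R$, which tends uniformly to $e-\int_Me$ by \eqref{eq:ergodic}. This proves the claim.

Integration by parts gives $\|\partial\phi\|=\|\db\phi\|$ in $L^2(M)$ for smooth $\phi$. So the rules $S(\db\phi)=\partial\phi$ and $S(1)=0$ define an operator on $L^2(M)$ of norm at most $1$. As $|\mu|\leq\kappa<1$, the equation $\beta=\mu(1+S\beta)$ has a solution $\beta\in L^2(M)$. Put $c=\int_M\beta$ and $\ell(z)=z+c\bar z$. Given $\epsilon>0$, we approximate $\beta-c$ by $\db\phi$ and obtain a smooth $\phi$ such that
$$e=c+\db\phi-\mu(1+\partial\phi)\quad\text{satisfies}\quad\|e\|<\epsilon .$$
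The maps $y_n(z)=\ell(z)+R_n^{-1}\phi(m_n+R_nz)$ converge uniformly to $\ell$. Their error terms $e_n=\db y_n-\mu_n(m_n+R_nz)\,\partial y_n$ differ from $e(m_n+R_nz)$ by functions tending uniformly to $0$. By \eqref{eq:ergodic}, every $\theta\in\cC_c^\infty(\C)$ satisfies
$$\limsup_n\|\theta e_n\|_{L^2(\C)}\leq\epsilon\|\theta\|_{L^2(\C)}.$$

Pass to a subsequence, independent of $\epsilon$, along which $w_n$ converges locally uniformly to a quasiconformal map $w$. For each disc $D$, the integral $\int_D|\partial w_n|^2$ is at most $(1-\kappa^2)^{-1}\mathrm{area}(w_n(D))$. Hence $dw_n$ is bounded in $L^2_{loc}$ and converges weakly to $dw$. Therefore
$$\int\theta\,dy_n\wedge dw_n=-\int y_n\,d\theta\wedge dw_n\longrightarrow-\int\ell\,d\theta\wedge dw=\int\theta\,d\ell\wedge dw.$$
On the other hand, $dy_n\wedge dw_n=-e_n\,\partial w_n\,dz\wedge d\bar z$. So the limit is bounded in absolute value by $\epsilon$ times a constant independent of $\epsilon$. We conclude that $d\ell\wedge dw=0$, that is, $\db w=c\,\partial w$. Since $w$ is quasiconformal, $|c|<1$, and by uniqueness $w=\ell/(1+c)$.
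\end{proof}

This lets us use convolution at a large scale in place of the Douady--Earle extension.

\begin{proposition}\label{prop:flat}
If $\Sigma$ is a torus, $u(\Gamma)$ is dense and $h$ is chosen as above, then $\cD_h$ is weakly contractible.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:smoothing}, it is enough to contract in $\cD_h^1$ a continuous family $F_p\in\cD_h$, $p\in S^k$. Write $F_p(x)=x+v_p(x)$ with $v_p:M\to\C$ smooth. For $q=(p,s)\in Q=S^k\times[0,1]$ put
$$\mu_q=s\,\frac{\db v_p}{1+\partial v_p}.$$
By compactness, $|\mu_q|\leq\kappa<1$ for all $q$. For $m\in M$, let $w_{q,m}$ be the normalized solution for $z\mapsto\mu_q(m+z)$, and let $W_{q,m}=w_{q,m}*\chi_R$. Both depend continuously on $(q,m)$ in $\cC^1_{loc}$. By uniqueness, for each $\zeta\in\C$ there are constants $a\neq0$ and $b$ such that
\begin{equation}\label{eq:translation}
w_{q,m+\zeta}(z)=a\,w_{q,m}(z+\zeta)+b,\qquad W_{q,m+\zeta}(z)=a\,W_{q,m}(z+\zeta)+b.
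\end{equation}

We claim that, for $R$ large, all the maps $W_{q,m}$ have positive Jacobian. By \eqref{eq:translation} it suffices to check this at $0$. Suppose that it fails along a sequence $(q_n,m_n,R_n)$ with $R_n\to\infty$ and $q_n$ convergent. Lemma \ref{lemma:homogenization} applies to $w_n(z)=w_{q_n,m_n}(R_nz)/w_{q_n,m_n}(R_n)$, so a subsequence converges to a linear map $w$ of positive determinant. Then $w_n*\chi\to w*\chi=w$ in $\cC^1_{loc}$. But the Jacobian of $w_n*\chi$ at $0$ is a positive multiple of that of $W_{q_n,m_n}$, a contradiction.

Fix such an $R$. A quasiconformal homeomorphism of $\C$ is quasisymmetric \cite[Chapter 3]{AIM09}. So, for $|z|$ large and $|\zeta|\leq R$,
$$|w_{q,m}(z+\zeta)-w_{q,m}(z)|\leq\tfrac12|w_{q,m}(0)-w_{q,m}(z)|=\tfrac12|w_{q,m}(z)|.$$
It follows that $|W_{q,m}(z)|\geq\frac12|w_{q,m}(z)|$ for $|z|$ large. Thus $W_{q,m}$ is a proper local diffeomorphism of $\C$, hence a diffeomorphism.

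Define $V_q:M\to\C$ by $V_q(m)=W_{q,m}^{-1}(0)$, and put $\Phi_q(x)=x+V_q(x)$. By \eqref{eq:translation},
$$\zeta+V_q(m+\zeta)=W_{q,m}^{-1}\big(w_{q,m}(\zeta)\big).$$
This shows that $\Phi_q$ is an orientation-preserving diffeomorphism on each $L_t$, and that $V_q$ and its leafwise derivative are continuous on $Q\times M$. So $q\mapsto\Phi_q$ is a continuous map to $\cD_h^1$.

For $s=0$ we have $w_{q,m}=W_{q,m}=\id$, so $\Phi_q=\id$. For $s=1$, put $v_p^R=v_p*\chi_R$. Then, for some constants $a\neq0$ and $b$,
$$w_{q,m}(z)=a\big(z+v_p(m+z)\big)+b,\qquad W_{q,m}(z)=a\big(z+v^R_p(m+z)\big)+b.$$
The leafwise derivative of $v^R_p$ is $O(1/R)$, uniformly in $p$. Taking $R$ large enough from the start, the maps $G_{p,r}(x)=x+rv_p^R(x)$ belong to $\cD_h$ for all $r\in[0,1]$. We have $\Phi_{(p,1)}=G_{p,1}^{-1}\circ F_p$, and $G_{p,r}^{-1}\circ F_p$ is a homotopy from $F_p$ to this family.
\end{proof}

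\subsection{The space of forms in a cohomology class}
\label{subsec:contractible}

We now collect the three previous propositions and deal with the remaining manifold, $S^1\times S^2$.

\begin{theorem}\label{theo:forms}
For every closed, connected, oriented $3$-manifold $M$ and every $u\in H^1(M,\R)$, the space $\cN_u$ of non-singular closed $1$-forms representing $u$ is empty or contractible.
\end{theorem}

\begin{proof}
If $\Sigma$ is not a sphere, apply Lemma \ref{lemma:reduction} and Propositions \ref{prop:hyperbolic}, \ref{prop:rational} and \ref{prop:flat}.

Otherwise $M=S^1\times S^2$, and we may take $\alpha$ to be a multiple of $d\theta$, where $\theta$ is the coordinate on $S^1$. The group $\Diff_u(M)$ of diffeomorphisms preserving $u$ fibres over $\cN_u$. The fibre consists of the maps $(\theta,x)\mapsto(\theta+\theta_0,f_\theta(x))$, with $f_\theta$ a smooth loop in $\Diff(S^2)$. Since $\OO(3)\to\Diff(S^2)$ is a homotopy equivalence \cite{Sma59}, the fibre is weakly equivalent to its subspace $\SO(2)\times\OO(3)\times\Omega\SO(3)$. By \cite{Hat81}, the natural inclusion of $\OO(2)\times\OO(3)\times\Omega\SO(3)$ in $\Diff(M)$ is a homotopy equivalence. Keeping only the components that preserve $u$, we see that the inclusion of the fibre in $\Diff_u(M)$ is a weak equivalence. Hence $\cN_u$ is contractible.
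\end{proof}

\begin{remark}\label{rem:HW}
Proposition 3.3 in the arXiv version of \cite{HW} asserts that $\cN_u$ is homotopy equivalent to a circle when $M$ is a non-trivial circle bundle over $T^2$ and $u$ is rational. The argument given there identifies $\Diff_0(M)$ with $M$, up to homotopy, by evaluation at a point. This is impossible, since the fundamental group of a topological group is abelian and $\pi_1M$ is not. In fact $\Diff_0(M)\simeq S^1$ by (HI).
\end{remark}

The following lemma allows the cohomology class to vary.

\begin{lemma}\label{lemma:micro}
Let $\pi$ be a continuous linear map from a Fr\'echet space onto a finite-dimensional space, and let $U$ be an open set. If the non-empty fibres of $\pi|_U$ are contractible, then $\pi:U\to\pi(U)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\sigma$ be a linear right inverse of $\pi$. If $H_t:D^k\to\pi(U)$ is a homotopy and $\tilde H$ is a lift of $H_0$ to $U$, then $\tilde H+\sigma(H_t-H_0)$ is a lift of $H_t$ to $U$ for small $t$. Thus $\pi|_U$ is a Serre microfibration. A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma 2.2]{Wei05}, and hence a weak equivalence.
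\end{proof}

\begin{corollary}\label{cor:symplectic}
Let $Y\to M$ be a principal circle bundle with Euler class $e$. The space of invariant symplectic forms on $Y$ inducing a given orientation is homotopy equivalent to $\{u\in C_1\st u\cup e=0\}$.
\end{corollary}

\begin{proof}
By \cite[Theorem 2.10]{HW}, contraction with the generator of the action is a homotopy equivalence from this space to that of the non-singular closed $1$-forms $\alpha$ on $M$ with $[\alpha]\cup e=0$. Now apply Theorem \ref{theo:forms} and Lemma \ref{lemma:micro}.
\end{proof}

For a linear circle action on $T^4$, the space was shown to be simply connected in \cite{HW}. By the corollary, it has the homotopy type of $S^2$.

\section{$G_2^2$-structures on $3$-manifolds}
\label{sec:G22}

\subsection{Deformation along a path}

The Moser argument of \cite{Rub13} requires a primitive of the deformation that is orthogonal to $\rho$. Such a primitive can always be found by an explicit formula.

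\begin{lemma}\label{lemma:orthogonal}
For any $G_2^2$-structure $\rho$ and any $\phi\in\Omega^\bullet(M)$, there is a closed form $\psi$ with $\la\rho,\phi+\psi\ra=0$. Within a fixed class $[\rho]$, it can be chosen to depend smoothly on $\rho$ and $\phi$.
\end{lemma}

\begin{proof}
If $\rho_0\neq0$, take the $3$-form $\psi=-\la\rho,\phi\ra/\rho_0$, as in \cite{Rub13}.

If $\rho_0=0$, then $\rho_1\wedge\rho_2$ is a volume form. We can thus write
$$\la\rho,\phi\ra=c\,\rho_1\wedge\rho_2+d\sigma,$$
where $c$ is a constant and the $2$-form $\sigma$ is given by the Green operator of a fixed metric. Let $Z$ be the vector field with $i_Z\rho_1=1$ and $i_Z\rho_2=0$. Put $\eta=i_Z\sigma$, and define a function $f$ by $\rho_1\wedge\sigma=f\rho_1\wedge\rho_2$. Contracting this identity with $Z$ gives $\sigma=f\rho_2+\rho_1\wedge\eta$, so $d\sigma=df\wedge\rho_2-\rho_1\wedge d\eta$. The closed form $\psi=df+c\rho_2-d\eta$ then satisfies
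$$\la\rho,\psi\ra=-df\wedge\rho_2-c\,\rho_1\wedge\rho_2+\rho_1\wedge d\eta=-\la\rho,\phi\ra.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:moser}
For every smooth path $\rho^t$ in $\cS_a$ there is a smooth path $F_t$ in $\GDiff_0(M)$ with $F_0=\id$ and $F_t\rho^0=\rho^t$.
\end{proposition}

\begin{proof}
Using the Green operator, write $\dot\rho^t=d\phi^t$ with $\phi^t$ smooth in $t$. By Lemma \ref{lemma:orthogonal} we may assume that $\la\rho^t,\phi^t\ra=0$. By \eqref{eq:clifford} there is a unique $v_t$ with $v_t\cdot\rho^t=-\phi^t$, and it is smooth in $t$. Lemma \ref{lemma:integrate} now applies.
\end{proof}

\begin{remark}
For $\rho_0=0$, the argument in \cite[Section 3.2]{Rub13} solves the equation of Lemma \ref{lemma:orthogonal} when $[\rho_1]$ is rational, extends the solution to a neighbourhood by a power series, and concludes by density. The last step would require control of the size of these neighbourhoods. The proof above avoids it.
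\end{remark}

\subsection{$G_2^2$-structures in a cohomology class}

The cone $\cC=\{[\rho]\st\rho\in\cS\}$ was computed in \cite[Section 3.3]{Rub13}. It is the disjoint union of
\begin{align*}
\cC_\pm&=\{a\in H^\bullet(M,\R)\st\pm a_0>0,\ a_0a_3-a_1\cup a_2>0\},\\
\cC_0&=\{a\in H^\bullet(M,\R)\st a_0=0,\ a_1\in C_1,\ a_1\cup a_2<0\}.
\end{align*}

\begin{proposition}\label{prop:fibres}
If $a\in\cC_\pm$, then $\cS_a$ is contractible. If $a\in\cC_0$, the map $\cS_a\to\cN_{a_1}$ given by $\rho\mapsto\rho_1$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
If $a_0\neq0$, we can recover $\rho_3$ from $\rho_1$, $\rho_2$ and $\la\rho,\rho\ra$. So $\rho\mapsto(\rho_1,\rho_2,\la\rho,\rho\ra)$ identifies $\cS_a$ with the product of two affine spaces and the convex set of positive volume forms in a fixed class.

Let $a\in\cC_0$. The fibre over $\alpha\in\cN_{a_1}$ is given by the representatives $\rho_2$, $\rho_3$ of $a_2$, $a_3$ with $\alpha\wedge\rho_2<0$, so it is convex. It is non-empty by \cite[Lemma 2.2]{FV12}, which states that a class in $H^2(M,\R)$ having positive product with $[\alpha]$ has a representative $\Omega$ with $\Omega\wedge\alpha>0$ everywhere. A pair $(\rho_2,\rho_3)$ that works for $\alpha$ also works for nearby forms. A partition of unity on the metrizable space $\cN_{a_1}$ therefore gives a continuous section, and linear interpolation in the fibres retracts $\cS_a$ onto it.
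\end{proof}

An argument by convexity of this kind is used for symplectic forms in \cite{HW}. Together with Theorem \ref{theo:forms}, it gives the main result.

\begin{theorem}\label{theo:main}
Let $M$ be a closed, connected, oriented $3$-manifold, and let $a\in\cC$.
\begin{enumerate}
\item The space $\cS_a$ of $G_2^2$-structures representing $a$ is contractible.
\item Any two $G_2^2$-structures representing $a$ are equivalent under $\GDiff_0(M)$. The map $\rho\mapsto[\rho]$ induces a homeomorphism $\cS/\GDiff_0(M)\to\cC$.
\item For $\rho\in\cS_a$, the projection from the stabilizer of $\rho$ in $\GDiff_0(M)$ to $\Diff_0(M)$ is a weak homotopy equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part follows from Proposition \ref{prop:fibres} and Theorem \ref{theo:forms}.

As $\cS_a$ is a connected open subset of an affine space, any two of its points are joined by a polygonal path. Proposition \ref{prop:moser} then gives transitivity. The map $\cS\to\cC$ is continuous and open, being the restriction of a linear surjection to an open set, and its fibres are the orbits. This proves the second part.

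Apply the construction of Proposition \ref{prop:moser} to the segment from $\rho$ to a nearby $\rho'\in\cS_a$. Every step depends continuously on $\rho'$, so we get a local section of the orbit map $\GDiff_0(M)\to\cS_a$. The orbit map is thus a fibre bundle with contractible base, and the inclusion of the stabilizer is a weak equivalence. Finally, $\GDiff_0(M)$ is, as a space, the product of $\Diff_0(M)$ and a vector space.
\end{proof}

For the second part alone, (LB) can be used in place of Theorem \ref{theo:forms}. The other two parts need its full strength.

The structures with $\rho_0\neq0$ were classified up to $\GDiff^+(M)$ in \cite[Section 3.1]{Rub13}. We can now classify the remaining ones.

\begin{corollary}
Two structures $\rho,\rho'\in\cS$ with $\rho_0=\rho_0'=0$ are equivalent under $\GDiff^+(M)$ if and only if there is an orientation-preserving diffeomorphism $f$ such that
$$f^*[\rho_1']=[\rho_1],\qquad f^*[\rho_2']-[\rho_2]\in[\rho_1]\cup H^1(M,\R).$$
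\end{corollary}

\begin{proof}
By Theorem \ref{theo:main}, they are equivalent exactly when their classes are. The element $(B,A)$ sends the class $a_1+a_2+a_3$ to
$$a_1+(a_2+[A]\cup a_1)+(a_3-[A]\cup a_2-[B]\cup a_1).$$
Since $a_1\neq0$, the term $[B]\cup a_1$ is arbitrary by Poincar\'e duality.
\end{proof}

\subsection{The cone and the space of all $G_2^2$-structures}

It remains to find the homotopy type of the open set $\cC$. Each of $\cC_+$ and $\cC_-$ is contractible, as we see by using $a_0a_3-a_1\cup a_2$ as a coordinate in place of $a_3$. They are separated by the closed hypersurface $\cC_0$ of $\cC$, which has a neighbourhood of the form $\cC_0\times(-1,1)$. So $\cC$ is homotopy equivalent to the double mapping cylinder of two maps from $\cC_0$ to contractible spaces, that is, to the unreduced suspension of $\cC_0$. The projection $\cC_0\to C_1$ has convex fibres and a section given by the Hodge star, so it is a homotopy equivalence.

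The set $C_1$ is empty if $M$ does not fibre over the circle. If $M$ fibres with fibre a sphere or a torus, then $C_1=H^1(M,\R)\setminus\{0\}$. This is clear for $b_1(M)=1$, and for $b_1(M)\geq2$ it follows from the invariant forms of Section \ref{subsec:flat}. If $M$ fibres with a fibre of higher genus, Thurston \cite[Theorems 3 and 5]{Thu86} showed that $C_1$ is the disjoint union of the open convex cones over finitely many top-dimensional faces of the unit ball of his norm, the fibred faces. We count opposite faces separately.

By Theorem \ref{theo:main} and Lemma \ref{lemma:micro}, the map $\cS\to\cC$ is a homotopy equivalence. We have thus proved the following.

\begin{theorem}\label{theo:cone}
The map $\rho\mapsto[\rho]$ is a homotopy equivalence from the space $\cS$ of positive $G_2^2$-structures on $M$ to the cone $\cC$. Both have the homotopy type of the unreduced suspension of $C_1$, namely:
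\begin{enumerate}
\item two points, if $M$ does not fibre over the circle;
\item the sphere $S^{b_1(M)}$, if $M$ fibres over the circle with fibre a sphere or a torus;
\item a wedge of $r-1$ circles in all other cases, where $r$ is the number of fibred faces of the Thurston ball.
\end{enumerate}
In particular, $\cS$ is connected if and only if $M$ fibres over the circle.
\end{theorem}

\end{document}
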